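\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\e}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\tu}{{\tilde u}}
\newcommand{\bv}{{\bar v}}
\newcommand{\vp}{v^{\perp}}
\newcommand{\cD}{\mathcal D}
\newcommand{\intO}{\int_\Omega}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\sgn}{sgn}

\title[Contraction around planar viscous shocks]{A short proof of contraction and decay of large solutions around weak planar viscous shocks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Kang and Oh that a weighted relative entropy contracts, up to a shift, for large bounded perturbations of a weak planar viscous shock of a scalar conservation law on $\R\times\T^{n-1}$. The $t^{-1/4}$ decay in $L^2$ follows. The perturbation is never truncated. The proof consists of one energy identity, one pointwise Taylor estimate, and a nonlinear Poincar\'e type inequality obtained by applying the Cauchy--Schwarz inequality to a covariance. We assume a growth condition relating the flux to the entropy, which is automatic for Lipschitz fluxes and in dimension two. We also show that without this condition the contraction is false, whatever the nonconstant weight and the shift.
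\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $n\ge2$, and write $x=(x_1,x')$ for the points of $\Omega:=\R\times\T^{n-1}$, where $\T=\R/\mathbb Z$. This paper concerns bounded solutions of
\begin{equation}\label{eq}
u_t+\dv F(u)=\Delta u,\qquad u(0,x)=u_0(x).
\end{equation}
The flux $F=(f_1,\dots,f_n)$ is locally Lipschitz, and its first component $f:=f_1$ is strictly convex and of class $C^3$. Given $u_->u_+$, put
\[
\sigma:=\frac{f(u_-)-f(u_+)}{u_--u_+},\qquad A(s):=f(s)-f(u_-)-\sigma(s-u_-).
\]
The function $A$ is negative between its zeros $u_\pm$. Hence the problem
\begin{equation}\label{shock}
\tu'=A(\tu),\qquad \tu(\pm\infty)=u_\pm
\end{equation}
has a decreasing solution, and the planar viscous shock $\tu(x_1-\sigma t)$ solves \eqref{eq}.

Small perturbations of planar shocks were studied by Goodman \cite{G89} and by Hoff and Zumbrun \cite{HZ00}. In one dimension, Freist\"uhler and Serre \cite{FS} proved convergence for $L^1$ perturbations of any size. The $L^2$ contraction up to a shift is due to Kang and Vasseur \cite{KV17} for fluxes close to the Burgers flux; see \cite{KO24} for the multi-dimensional Burgers equation, and \cite{VWZ,KKS} for recent work on large shocks and degenerate shocks of special fluxes.

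For a general convex flux the plain $L^2$ distance need not contract \cite[Theorem 1.2]{KV17}. Kang \cite{Kang} obtained a contraction for weak shocks in one dimension by using a weighted relative entropy, and Kang and Oh \cite{KO} treated $\R\times\T^2$. To our knowledge these are the only available proofs for general convex fluxes. Both follow the scheme devised in \cite{KV21} for the Navier--Stokes system. The perturbation is truncated, its small part is handled by a nonlinear Poincar\'e inequality, and its large part is estimated separately. That inequality in turn rests on a logarithmic pointwise bound and on a numerical study of a polynomial in two variables. Our aim is to give a proof that needs none of these steps.

\subsection{Main results}
For a function $G$ we write $G(u|s):=G(u)-G(s)-G'(s)(u-s)$. We consider entropies $\eta\in C^3(\R)$ with the following properties.
\begin{enumerate}
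\item[(H1)] There are $\alpha,C>0$ such that $\eta''\ge\alpha$ and $|f|+|\eta|+\eta''\le C(1+|\eta'|)$ on $\R$.
\item[(H2)] The ratio $|f'(u)|/\eta(u)^{2/n}$ stays bounded as $u\to+\infty$, or it stays bounded as $u\to-\infty$.
\end{enumerate}

\begin{theorem}\label{main}
Assume (H1)--(H2), and let $f''(u_-)>0$. There is $\delta_0\in(0,1)$, depending only on $n,f,\eta,u_-$, with the following property. Let $\delta_0^{-1}\e<\la<\delta_0$, let $\tu$ be the shock joining $u_-$ to $u_+:=u_--\e$, and define the monotone weight
\[
a:=1+\la\,\frac{u_--\tu}{\e}\qquad\text{or}\qquad a:=1+\la\,\frac{\tu-u_+}{\e},
\]
according as (H2) holds at $+\infty$ or at $-\infty$. Then for every solution of \eqref{eq} with $u_0-\tu\in L^2\cap L^\infty(\Omega)$ there is $X\in C^1([0,\infty))$ with $X(0)=0$ such that, for all $t\ge0$,
\begin{equation}\label{contraction}
\intO a(x_1-\sigma t)\,\eta\big(u(t,x_1+X(t),x')\,\big|\,\tu(x_1-\sigma t)\big)\,dx\le\intO a\,\eta(u_0|\tu)\,dx .
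\end{equation}
Moreover, for some function $g\ge0$,
\begin{equation}\label{shiftest}
|\dot X(t)|\le\frac{1+g(t)}{\e^2},\qquad \|g\|_{L^1(0,\infty)}\le\frac{80}{\alpha}\intO\eta(u_0|\tu)\,dx .
\end{equation}
\end{theorem}

\begin{theorem}\label{decay}
In the setting of Theorem \ref{main}, let $u_0-\tu\in L^1\cap L^\infty(\Omega)$. Then, for all $t\ge0$,
\[
|X(t)|\le C,\qquad \big\|u(t,x_1+X(t),x')-\tu(x_1-\sigma t)\big\|_{L^2(\Omega)}\le\frac{C}{1+t^{1/4}},
\]
where $C$ depends on $u_0$ only through the $L^1$ and $L^\infty$ norms of $u_0-\tu$.
\end{theorem}

The last result shows that (H2) cannot be weakened.

\begin{theorem}\label{sharp}
Let $F$ and $\eta$ be smooth, and suppose that (H1) holds and (H2) fails. Let $\tu$ be any viscous shock, and let $a:\R\to(0,\infty)$ be any smooth, bounded, nonconstant function. Then there are a smooth $u_0$ with $u_0-\tu\in L^1\cap L^\infty(\Omega)$ and a time $t_0>0$ such that \eqref{contraction} is false for every $t\in(0,t_0]$ and every value of $X(t)$.
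\end{theorem}

\begin{remark}[Comparison with \cite{KO}]
In \cite[Theorem 1.1]{KO} one has $n=3$, $f$ grows at most exponentially, and $\eta$ satisfies a list of hypotheses (A1)--(A2). That list implies (H1): keep $\eta''\ge\alpha$, and set the second argument equal to zero in (A2)(ii)--(iv). The condition $f''(u_-)>0$ is used there as well, through \cite[Lemma 2.1]{KO}. The bound on $g$ in \cite{KO} has the constant $2\la/(\delta_0\e)>2\delta_0^{-2}$, so \eqref{shiftest} is stronger once $\delta_0$ is small.

The flux is described in \cite{KO} as Lipschitz. If it is globally Lipschitz, then (H2) is automatic, and Theorems \ref{main} and \ref{decay} contain both theorems of \cite{KO}.

If the flux is only locally Lipschitz, as the exponential growth condition suggests, then \cite[Theorem 1.1]{KO} is false without the additional hypothesis (H2). For example, Theorem \ref{sharp} applies to
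\[
n=3,\qquad F(u)=(\cosh u,0,0),\qquad \eta(u)=e^u+e^{-u}+u^4+u^2,
\]
and this is the entropy proposed in \cite{KO} for this flux. The discrepancy comes from Steps 3--6 of the proof of \cite[Lemma 4.4]{KO}. There, squared gradients are bounded by a diffusion term that carries the coefficient $1/\eta''(u)$, which has no positive lower bound. Thus, for smooth fluxes and entropies, Theorem \ref{main} proves the statement of \cite{KO} in exactly the cases in which it is true.
\end{remark}

\begin{remark}\label{scope}
(i) If $|f(u)|\le Ce^{\beta|u|}$ with $\beta>0$, then $|f'(u)|\le Ce^{\beta|u|}$ by convexity, and $\eta(u)=\cosh(n\beta u/2)$ satisfies (H1)--(H2). So the contraction for this entropy, and the decay estimate, hold for every flux of exponential growth.

(ii) For $n=2$, (H1) implies (H2). Indeed, Lemma \ref{entropy} gives $f'(0)\le f'(u)\le f(u+1)-f(u)\le C\eta(u)$ for large $u$. Solutions independent of $x'$ then give the one-dimensional result.

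(iii) Hypothesis (H2) enters only through \eqref{Qbound}, which is trivial for $u$ in a bounded set. By the maximum principle, Theorems \ref{main} and \ref{decay} therefore hold under (H1) alone for $\|u_0\|_{L^\infty}\le M$, with $\delta_0$ depending on $M$.
\end{remark}

\subsection{Main ideas of proof}
We work within the method of $a$-contraction with shifts \cite{KV16,Vas16}. The weight, the form of the shift, the rescaled variables $z$ and $W$, and the cubic functional of $W$ all come from \cite{KV21,Kang,KO}. The simplification has three sources.

First, we measure the perturbation by $v=\Psi(u)-\Psi(\tu)$, where $\Psi'=\sqrt{\eta''}$. This substitution is familiar from parabolic energy estimates. Here it makes the diffusion exactly $\int a|\nabla v|^2$, and no other term contains a derivative of $u$.

Second, we prove the nonlinear Poincar\'e inequality by estimating the covariance of $(1+W)^2$ and $W$ on $(0,1)$. The result has no constraint and no smallness parameter. It contains an explicit Lagrange multiplier, so the effect of the shift can be included in the same integrand as the bad terms.

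Third, we bound that integrand at every point by a Taylor expansion about the transversal average $\bv$ of $v$. The term linear in $v-\bv$ integrates to zero. The remainder is at most $\bv^4+|v-\bv|^2+|v-\bv|^{2+4/n}$, for large values as well as small ones, and the diffusion absorbs it. Hence only a one-dimensional Poincar\'e inequality is needed, and no truncation.

\subsection{Organization of paper}
Section \ref{sec:pre} contains the energy identity and the inequalities we use. Section \ref{sec:thm} deduces Theorem \ref{main} from one proposition, which is proved in Section \ref{sec:prop}. Theorems \ref{decay} and \ref{sharp} are proved in Appendices \ref{app:decay} and \ref{app:sharp}.

\section{Preliminaries}\label{sec:pre}

The substitution $u(t,x_1,x')\mapsto-u(t,-x_1,x')$ replaces $f(u),\eta(u)$ by $f(-u),\eta(-u)$. It exchanges the two alternatives in (H2), the two weights, and the two end states. In proving Theorems \ref{main} and \ref{decay} we may therefore assume that (H2) holds at $+\infty$, provided that the end state fixed in advance, which we call $u_*$, is allowed to be either $u_-$ or $u_+$. After dividing $\eta$ by a constant we also assume $\eta''(u_*)=1$. We set
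\[
m:=\tfrac12f''(u_*)>0,\qquad \tau:=\frac\e\la<\delta_0,\qquad p:=2+\frac4n\in(2,4].
\]
In Sections \ref{sec:pre}--\ref{sec:prop}, $\delta_0$ is small, and the constants $c,C>0$ and those in $O(\cdot)$ do not depend on $\e,\la,\delta_0$ or the solution.

\subsection{Properties of weak shock}
The function $z(\xi):=(u_--\tu(\xi))/\e$ increases from $0$ to $1$, and
\[
a=1+\la z,\qquad a'=\la z',\qquad \tu'=-\la\tau z'.
\]
Since $A(u_\pm)=0$, we have $A(s)=\frac12f''(\zeta)(s-u_-)(s-u_+)$ on $[u_+,u_-]$ with an intermediate point $\zeta$, and $A'$ vanishes somewhere in this interval. So \eqref{shock} gives
\begin{equation}\label{z}
z'=\big(m+O(\e)\big)\,\e\,z(1-z),\qquad z''=A'(\tu)z',\qquad |A'(\tu)|\le C\e .
\end{equation}
We shall integrate against the probability measure $d\nu:=z'(\xi)\,d\xi\,dx'$ on $\Omega$.

\subsection{Relative entropy method}
Define
\[
\psi:=\sqrt{\eta''},\qquad \Psi(u):=\int_0^u\psi(r)\,dr,\qquad
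Q(u,s):=\int_s^u\big(\eta'(r)-\eta'(s)\big)\big(f'(r)-f'(s)\big)\,dr .
\]
For a function $U(\xi,x')$ we write $v:=\Psi(U)-\Psi(\tu)$ and
\begin{align*}
E(U)&:=\intO a\,\eta(U|\tu),\qquad\qquad D(U):=\intO a\,|\nabla v|^2,\\
Y(U)&:=\intO\Big[-a'\eta(U|\tu)+a\,\eta''(\tu)\tu'\,(U-\tu)\Big],\\
B(U)&:=\intO\Big[a'Q(U,\tu)-a\,\eta''(\tu)\tu'f(U|\tu)\\
&\qquad\qquad+\big(a'A'(\tu)+a''\big)\eta(U|\tu)+2\big(a\Psi(\tu)_\xi\big)_\xi\Psi(U|\tu)\Big].
\end{align*}
An integral over $\Omega$ with no measure indicated is a Lebesgue integral.

We recall the standard regularity of solutions. If $u_0-\tu\in L^2\cap L^\infty$, then $\|u(t)\|_{L^\infty}\le\|u_0\|_{L^\infty}$, and the energy estimate puts $w:=u-\tu(x_1-\sigma t)$ in $C([0,\infty);L^2)\cap L^2_{loc}([0,\infty);H^1)$. Then $w_t-\Delta w\in L^2_{loc}([0,\infty);L^2)$, and hence $w_t,\nabla^2w\in L^2_{loc}((0,\infty);L^2)$. This justifies the next computation, which holds for a shock of any strength.

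\begin{lemma}\label{identity}
Let $a\in C^2(\R)$ be any function with $a,a',a''$ bounded. Let $X\in C^1([0,\infty))$ and $U(t,\xi,x'):=u(t,\xi+\sigma t+X(t),x')$. Then $E(U)$ is continuous on $[0,\infty)$, locally absolutely continuous on $(0,\infty)$, and
\[
\frac{d}{dt}E(U)=\dot X\,Y(U)+B(U)-D(U)\qquad\text{for a.e. }t>0.
\]
\end{lemma}

\begin{proof}
Put $\theta:=\eta'(U)-\eta'(\tu)$. Then
\[
\partial_t\eta(U|\tu)=\theta\,\Big(\dot XU_\xi-A(U)_\xi-\sum_{i\ge2}\partial_{x_i}f_i(U)+\Delta U\Big).
\]
For $i\ge2$, the term $\theta\,\partial_{x_i}f_i(U)$ is an exact $x_i$-derivative, so its integral over the torus vanishes. Let
\[
q(u,s):=\int_s^u\big(\eta'(r)-\eta'(s)\big)A'(r)\,dr=Q(u,s)+A'(s)\eta(u|s).
\]
The chain rule gives
\begin{align*}
\theta\,U_\xi&=\partial_\xi\eta(U|\tu)+\eta''(\tu)\tu'\,(U-\tu),\\
\theta\,A(U)_\xi&=\partial_\xi q(U,\tu)+\eta''(\tu)\tu'\,\big(A(U)-A(\tu)\big),
\end{align*}
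and
\begin{align*}
\Delta\eta(U|\tu)&-\theta\,\Delta U+\eta''(\tu)\tu''\,(U-\tu)\\
&=\psi(U)^2|\nabla U|^2-2\psi(\tu)^2\tu'U_\xi+\psi(\tu)^2|\tu'|^2-2\psi(\tu)\psi'(\tu)|\tu'|^2(U-\tu)\\
&=|\nabla v|^2+2\psi(\tu)\tu'\Big[\big(\psi(U)-\psi(\tu)\big)U_\xi-\psi'(\tu)\tu'\,(U-\tu)\Big]\\
&=|\nabla v|^2+2\Psi(\tu)_\xi\,\partial_\xi\Psi(U|\tu).
\end{align*}
Since $\tu''=A'(\tu)\tu'$ and $A(\cdot|\cdot)=f(\cdot|\cdot)$, we obtain
\[
\theta\big(\Delta U-A(U)_\xi\big)=\Delta\eta(U|\tu)-\partial_\xi q(U,\tu)-\eta''(\tu)\tu'f(U|\tu)-2\Psi(\tu)_\xi\,\partial_\xi\Psi(U|\tu)-|\nabla v|^2 .
\]
Multiply by $a$ and integrate by parts.
\end{proof}

\subsection{Global estimates on the relative entropy}

\begin{lemma}\label{entropy}
Assume (H1). For large $|u|$, the quantities $\eta(u)$, $|\eta'(u)|$ and $\Psi(u)^2$ are comparable, and $\eta(u\pm1)\le C\eta(u)$. For $s$ in a fixed compact set, $u\in\R$ and $v=\Psi(u)-\Psi(s)$,
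\begin{equation}\label{quad}
|u-s|\le C|v|,\qquad cv^2\le\eta(u|s)\le Cv^2,\qquad |f(u|s)|+|\Psi(u|s)|\le Cv^2 .
\end{equation}
If moreover (H2) holds at $+\infty$, then
\begin{equation}\label{Qbound}
Q(u,s)\le C(1+|v|^p).
\end{equation}
\end{lemma}

\begin{proof}
Let $|u|$ be large. By (H1) and the monotonicity of $\eta'$, we have $0<\eta(u)\le C|\eta'(u)|$, and $\psi\le C|\eta'(u)|^{1/2}$ between $0$ and $u$. Therefore
\[
|\eta'(u)-\eta'(0)|=\Big|\int_0^u\psi^2\Big|\le C|\eta'(u)|^{1/2}|\Psi(u)|,
\qquad
\psi(u)\le C\frac{|\eta'(u)|}{\sqrt{\eta(u)}}=2C\big|(\sqrt\eta)'(u)\big| .
\]
The first inequality gives $|\eta'|\le C\Psi^2$. Integrating the second gives $\Psi^2\le C\eta$. So the three quantities are comparable. In particular $(\log\eta)'$ is bounded at infinity, whence $\eta(u\pm1)\le C\eta(u)$.

The first bound in \eqref{quad} holds because $\psi\ge\sqrt\alpha$. The others follow from Taylor's formula when $u$ is bounded, and from the comparability and $|f|\le C(1+|\eta'|)$ when $|u|$ is large. Finally, the integrand defining $Q$ is nonnegative. Hence $Q\le0$ for $u\le s$, while for $u\ge s$,
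\[
Q(u,s)\le\big(f'(u)-f'(s)\big)\,\eta(u|s)\le C\big(1+|v|^{4/n}\big)v^2 .\qedhere
\]
\end{proof}

\subsection{Nonlinear Poincar\'e type inequality without constraints}
The next lemma replaces \cite[Proposition 3.3]{KV21} and \cite[Proposition 2.1]{KO}. Its proof starts from two known inequalities, which we reprove. The first is the sharp Poincar\'e inequality of \cite[Lemma 3.1]{KV17}. The second comes from the representation behind Hoeffding's covariance identity; see \cite{SW} for related inequalities. Variances and covariances refer to Lebesgue measure on $(0,1)$.

\begin{lemma}\label{poincare}
Let $W$ be bounded and locally absolutely continuous on $(0,1)$, and put
\[
N:=\int_0^1W^2\,dz,\qquad \cD:=\int_0^1z(1-z)|W'|^2\,dz,\qquad \ell:=\int_0^1W\,dz+\Var W .
\]
If $\cD<\infty$, then
\begin{gather}
\int_0^1W^4\,dz\le N^2+4N\cD,\label{quartic}\\
\int_0^1\Big[W^2+\frac23W^3-\frac23\ell\,(W^2+2W)\Big]dz\le\frac89\cD-\frac19N .\label{cubic}
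\end{gather}
\end{lemma}

\begin{proof}
By the Cauchy--Schwarz inequality and Fubini's theorem,
\[
\Var W=\iint_{x<y}\big(W(y)-W(x)\big)^2dx\,dy\le\iint_{x<y}(y-x)\int_x^y|W'|^2\,dz\,dx\,dy=\frac12\cD .
\]
Next, for $k\in\R$ let $\varphi:=(k+W)^2$. We have
\[
\varphi(z)-\int_0^1\varphi=\int_0^1\varphi'(y)\big(\mathbf 1_{\{z>y\}}-(1-y)\big)\,dy,
\]
and the last factor has norm $\sqrt{y(1-y)}$ in $L^2(dz)$. Minkowski's inequality and $\varphi'=2(k+W)W'$ give
\begin{equation}\label{var}
\Var\big((k+W)^2\big)\le\Big(\int_0^1\sqrt{y(1-y)}\,|\varphi'|\,dy\Big)^2\le4\cD\int_0^1(k+W)^2\,dz .
\end{equation}
The case $k=0$ is \eqref{quartic}. Now put $K:=\int(W^2+2W)$, so that $\int(1+W)^2=1+K$. By \eqref{var} with $k=1$,
\begin{align*}
\int W^3+2N-K\int W=\Cov\big((1+W)^2,W\big)&\le2\sqrt{\cD\,(1+K)\Var W}\\
&\le\cD+(1+K)\Var W .
\end{align*}
Since $\Var W\le\min(\frac12\cD,N)\le\frac13\cD+\frac13N$, this yields
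\[
\int W^3+2N-\ell K\le\frac43\cD+\frac13N .
\]
Multiplying by $\frac23$ gives \eqref{cubic}.
\end{proof}

\subsection{Estimate of the transversal part}
For a function $v$ on $\Omega$, let $\bv(\xi):=\int_{\T^{n-1}}v(\xi,x')\,dx'$ and $\vp:=v-\bv$.

\begin{lemma}\label{transversal}
If $v\in H^1(\Omega)$, then
\[
\intO\big(|\vp|^2+|\vp|^p\big)\,d\nu\le C\Big(1+\intO v^2\,d\nu\Big)\|\nabla v\|_{L^2(\Omega)}^2 .
\]
\end{lemma}

\begin{proof}
The Poincar\'e inequality on the torus gives $\|\vp\|_{H^1(\Omega)}\le C\|\nabla v\|_{L^2(\Omega)}$. As $z'\le C$, this bounds the quadratic term. On each cell $\Omega_j:=(j,j+1)\times\T^{n-1}$, $j\in\mathbb Z$, we use the Gagliardo--Nirenberg inequality \cite{Nir}
\[
\|\varphi\|_{L^p(\Omega_j)}^p\le C\|\varphi\|_{L^2(\Omega_j)}^{4/n}\|\varphi\|_{H^1(\Omega_j)}^2 .
\]
By \eqref{z}, both $z'$ and $z''/z'$ are bounded. Since $2/n\le1$, it follows that $\sup_{\Omega_j}z'\le C(\inf_{\Omega_j}z')^{2/n}$. Hence
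\[
\int_{\Omega_j}|\vp|^p\,d\nu\le C\Big(\int_{\Omega_j}|\vp|^2\,d\nu\Big)^{2/n}\|\vp\|_{H^1(\Omega_j)}^2
\le C\Big(1+\intO v^2\,d\nu\Big)\|\vp\|_{H^1(\Omega_j)}^2 .
\]
Now sum over $j$.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{sec:thm}

\subsection{Definition of the shift function}
Let $\Phi_\e(y):=-\e^{-4}y$ for $|y|\le\e^2$, and $\Phi_\e(y):=-\e^{-2}\sgn y$ otherwise. With $B_+:=\max(B,0)$ and $U$ as in Lemma \ref{identity}, consider
\begin{equation}\label{ode}
\dot X=\Phi_\e\big(Y(U)\big)\big(1+2B_+(U)\big),\qquad X(0)=0 .
\end{equation}
The integrands of $Y$ and $B$ have the form $z'(\xi)\,\gamma(\xi,U)$, where, for $U$ in a bounded set, $\gamma$ is bounded and Lipschitz in $U$ uniformly in $\xi$. Also $z'\in L^1\cap L^2(\R)$, the solution is bounded, and $(t,X)\mapsto U-\tu$ is continuous into $L^2(\Omega)$. So the right-hand side of \eqref{ode} is a bounded continuous function of $(t,X)$. Peano's theorem provides a solution $X\in C^1([0,\infty))$, and we fix one.

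\subsection{Proof of Theorem \ref{main} from a main proposition}

\begin{prop}\label{mainprop}
There is $\delta_0\in(0,1)$ such that, whenever $\delta_0^{-1}\e<\la<\delta_0$, every $U$ with $U-\tu\in H^1\cap L^\infty(\Omega)$ and $|Y(U)|\le\e^2$ satisfies
\[
B(U)\le\frac9{10}\Big(D(U)+\e^{-4}Y(U)^2\Big).
\]
\end{prop}

We apply Lemma \ref{identity} with the shift \eqref{ode}. If $|Y|\ge\e^2$, then $\dot XY\le-2B_+$, so $\dot E\le-B_+-D$. If $|Y|\le\e^2$, then $\dot XY\le-\e^{-4}Y^2$, and Proposition \ref{mainprop} gives
\[
\dot E\le B-\big(D+\e^{-4}Y^2\big)\le-\frac1{10}\big(D+\e^{-4}Y^2\big)\le-\frac1{10}\max(B_+,D).
\]
Thus in both cases
\begin{equation}\label{dissipation}
\frac{d}{dt}E(U)+\frac1{20}\big(B_+(U)+D(U)\big)\le0\qquad\text{for a.e. }t>0 .
\end{equation}
This proves \eqref{contraction}. With $g:=2B_+(U)$, we get $|\dot X|\le\e^{-2}(1+g)$ from \eqref{ode}, and $\|g\|_{L^1(0,\infty)}\le40E(u_0)\le80\intO\eta(u_0|\tu)$ from \eqref{dissipation}. Undoing the normalization of $\eta$ replaces $80$ by $80/\eta''(u_*)\le80/\alpha$, which gives \eqref{shiftest}. \qed

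\section{Proof of Proposition \ref{mainprop}}\label{sec:prop}

\subsection{Rescaling by the size of the shock}
By \eqref{z}, the coefficients $a'A'(\tu)+a''$ and $(a\Psi(\tu)_\xi)_\xi=-\e\,(a\psi(\tu)z')'$ are $O(\la\e z')$. So, by \eqref{quad}, we have $Y=-\la\intO y\,d\nu$ and $B=\la\intO b\,d\nu$, where
\begin{equation}\label{yb}
\begin{aligned}
y&=\eta(U|\tu)+\tau a\,\eta''(\tu)(U-\tu),\\
b&=Q(U,\tu)+\tau a\,\eta''(\tu)f(U|\tu)+O(\la\tau v^2).
\end{aligned}
\end{equation}
The assumption $|Y|\le\e^2=\la^2\tau^2$ and \eqref{quad} imply $c\|v\|_{L^2(\nu)}^2\le\tau^2+C\tau\|v\|_{L^2(\nu)}$. Therefore
\begin{equation}\label{small}
\intO v^2\,d\nu\le C\tau^2 .
\end{equation}
Define $W$ on $(0,1)$ by $\bv(\xi)=\tau W(z(\xi))$, and let $N,\cD,\ell$ be as in Lemma \ref{poincare}. From \eqref{small} and $|\ell|\le\sqrt N+N$ we get
\begin{equation}\label{Nl}
N\le C,\qquad \ell^2\le CN\le C .
\end{equation}
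Since $a\ge1$, Jensen's inequality and \eqref{z} give
\begin{equation}\label{Dlower}
D\ge\int_\R|\bv_\xi|^2\,d\xi=\tau^2\int_0^1z'\,|W'|^2\,dz\ge(1-C\e)\,m\e\tau^2\,\cD .
\end{equation}

\subsection{A pointwise estimate}
Introduce the multiplier $\kappa$, the polynomial $P$ and the remainder $\rho$ by
\begin{gather*}
\kappa:=\frac43m\tau\ell,\qquad P(r):=m\Big[\tau r^2+\frac23r^3-\frac23\tau\ell\,(r^2+2\tau r)\Big],\\
\rho:=\bv^4+|\vp|^2+|\vp|^p .
\end{gather*}
By \eqref{Nl}, $\kappa$ and the coefficients of $P$ are bounded. We claim that, almost everywhere in $\Omega$,
\begin{equation}\label{pointwise}
b-\kappa y\le P(\bv)+P'(\bv)\,\vp+C\delta_0\tau\big(\bv^2+\tau^2\ell^2\big)+C\rho .
\end{equation}

Suppose first that $\max(|\bv|,|\vp|)>1$. Then $\rho\ge1$. By \eqref{quad}, \eqref{Qbound} and $p\le4$, we have $b-\kappa y\le C(1+|v|^p)\le C\rho$. Also $|P(\bv)|+|P'(\bv)\vp|\le C(1+\bv^4+|\vp|^2)\le C\rho$. So \eqref{pointwise} holds.

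Suppose now that $|\bv|,|\vp|\le1$. Then $U$ stays in a fixed bounded set, and $U-\tu=v/\psi(\tu)+O(v^2)$. Since $\psi(\tu)=1+O(\e)$, $f''(\tu)=2m+O(\e)$, $a=1+O(\la)$ and $\e=\la\tau$, Taylor's formula gives
\begin{align*}
\eta(U|\tu)&=\tfrac12v^2+O(|v|^3),\\
a\,\eta''(\tu)(U-\tu)&=v+O(\la|v|+v^2),\\
a\,\eta''(\tu)f(U|\tu)&=mv^2+O(\la v^2+|v|^3),\\
Q(U,\tu)=\tfrac13\eta''(\tu)f''(\tu)(U-\tu)^3+O(v^4)&=\tfrac23mv^3+O(\tau|v|^3+v^4).
\end{align*}
Inserting these in \eqref{yb}, we find
\[
b-\kappa y=P(v)+O\big((\la+\tau)\tau v^2+\tau|v|^3+v^4+\la\tau^2|\ell||v|\big).
\]
As $\tau|v|^3\le\tau^2v^2+v^4$ and $\tau|\ell||v|\le\tau^2\ell^2+v^2$, the error is $O\big(\delta_0\tau(v^2+\tau^2\ell^2)+v^4\big)$. Finally, in the present range,
\[
P(v)=P(\bv)+P'(\bv)\vp+O(|\vp|^2),\qquad v^2\le2\bv^2+2|\vp|^2,\qquad v^4\le8\rho .
\]
This proves \eqref{pointwise}.

\subsection{Conclusion}
We integrate \eqref{pointwise} against $\la\,d\nu$, recalling that $\la\tau=\e$. The left-hand side gives $B+\kappa Y$. The term $P'(\bv)\vp$ has zero mean on each torus and drops out. By \eqref{cubic},
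\[
\la\intO P(\bv)\,d\nu=m\e\tau^2\int_0^1\Big[W^2+\frac23W^3-\frac23\ell(W^2+2W)\Big]dz\le m\e\tau^2\Big(\frac89\cD-\frac19N\Big).
\]
By \eqref{Nl} and \eqref{quartic},
\[
\la\intO\Big[\delta_0\tau\big(\bv^2+\tau^2\ell^2\big)+\bv^4\Big]d\nu=\e\tau^2\Big[\delta_0(N+\ell^2)+\tau\int_0^1W^4\,dz\Big]\le C\delta_0\,\e\tau^2(N+\cD).
\]
By Lemma \ref{transversal} and \eqref{small}, the rest of $\rho$ contributes at most $C\la D\le C\delta_0D$. Lastly,
\[
|\kappa Y|\le\tfrac12\e^{-4}Y^2+\tfrac12\e^4\kappa^2\le\tfrac12\e^{-4}Y^2+C\delta_0\,\e\tau^2N .
\]
Adding these bounds and using \eqref{Dlower}, we arrive at
\[
B\le\Big(\frac89+C\delta_0\Big)D+\frac12\e^{-4}Y^2-\Big(\frac m9-C\delta_0\Big)\e\tau^2N .
\]
Since $\frac89<\frac9{10}$, the proposition follows for $\delta_0$ small. \qed

\appendix

\section{Proof of Theorem \ref{decay}}\label{app:decay}

We follow the strategy of \cite{KV17,KO24,KO}, which combines the dissipation with the $L^1$ contraction and a Nash inequality. Here constants may depend also on $\e$ and on the $L^1$ and $L^\infty$ norms of $u_0-\tu$. Since $u$ is bounded, $|v|$ is comparable to $|U-\tu|$, and $E$ is comparable to $\|v\|_{L^2}^2$.

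\subsection{Bound on the shift}
The $L^1$ distance between two bounded solutions of \eqref{eq} does not increase in time (see \cite[Theorem 6.3.2]{Daf}). Together with \eqref{contraction}, this gives
\[
\|U-\tu(\cdot+X)\|_{L^1(\Omega)}\le C,\qquad \|U-\tu\|_{L^2(\Omega)}\le C .
\]
Fix $R$ with $z(R)-z(-R)\ge\frac12$. If $|X|>2R$, then $|\tu(\cdot+X)-\tu|\ge\e/2$ on an interval of length $L:=|X|-2R$. Integrating over this interval times the torus, we get $\e L/2\le C+C\sqrt L$. Hence $|X|\le C$.

\subsection{Decay estimate}
Since $\|\tu(\cdot+X)-\tu\|_{L^1}=\e|X|$, we now have $\|v\|_{L^1}+\|v\|_{L^2}\le C$. On the line,
\[
\|\bv\|_{L^2}^2\le\|\bv\|_{L^1}\|\bv\|_{L^\infty}\le C\|\bv\|_{L^2}^{1/2}\|\bv_\xi\|_{L^2}^{1/2},
\]
so $\|\bv\|_{L^2}^3\le C\|\nabla v\|_{L^2}$. The Poincar\'e inequality on the torus gives $\|\vp\|_{L^2}^3\le C\|\vp\|_{L^2}\le C\|\nabla v\|_{L^2}$. Therefore $E^3\le CD$, and \eqref{dissipation} yields $\dot E\le-cE^3$. It follows that $E\le C(1+t)^{-1/2}$. \qed

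\section{Proof of Theorem \ref{sharp}}\label{app:sharp}

The initial datum is the shock plus a tall and narrow bump. The bump travels toward larger values of the weight faster than diffusion removes it. Its entropy is small, so a shift cannot compensate.

We work in the frame moving with the shock. By the reflection of Section \ref{sec:pre}, we may assume that $a'\ge c>0$ on some interval $J:=[\xi_0-2d,\xi_0+2d]$ with $0<d<\frac12$. Since (H2) fails and $f'$ is increasing, $\omega_k:=f'(k)/\eta(k)^{2/n}\to+\infty$ along some sequence $k\to+\infty$. Fix a smooth function $0\le\phi\le1$ on $\R^n$, supported in the unit ball and equal to $1$ on the ball of radius $\frac12$. For $\delta\in(0,1)$ and large $k$, define $u_0$ by
\[
\Psi(u_0)=\Psi(\tu)+h\,\phi\Big(\frac{(\xi-\xi_0,x')}{r}\Big),\qquad h:=\Psi(k+1)-\Psi(u_+),\qquad r:=\delta h^{-2/n}<d .
\]
Then $u_0-\tu\in C_c^\infty(\Omega)$, and the solution satisfies $u-\tu\in C^1([0,\infty);H^j(\Omega))$ for every $j$. For $X\in\R$ let
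\[
\mathcal E(t,X):=\intO a\,\eta\big(u(t,\xi+X,x')\,\big|\,\tu(\xi)\big).
\]
The constants below may depend on $a$ and $\tu$, but not on $k$ or $\delta$.

\smallskip
\noindent\textit{Step 1: large shifts.} By \eqref{quad},
\[
\mathcal E(0,0)+\|u_0-\tu\|_{L^2}^2\le Ch^2r^n=C\delta^n .
\]
Since $\tu$ is strictly decreasing, $\|\tu(\cdot+X)-\tu\|_{L^2(\{|\xi|<1\})}\ge c$ whenever $|X|\ge d$. For these $X$, the triangle inequality gives $\mathcal E(t,X)^{1/2}\ge c-C\|u(t)-\tu\|_{L^2}$. We may therefore fix $\delta$ so small that, for each $k$ and some $t_0=t_0(k)>0$,
\begin{equation}\label{far}
\mathcal E(t,X)>\mathcal E(0,0)\qquad\text{for }|X|\ge d,\quad 0\le t\le t_0 .
\end{equation}

\smallskip
\noindent\textit{Step 2: small shifts.} Let $|X|\le d$ and $U:=u_0(\cdot+X)$. The function $u_t(0,\cdot+X)$ vanishes outside the translated bump, which is a ball of radius $r$ contained in $J\times\T^{n-1}$. So $\partial_t\mathcal E(0,X)$ does not change if we replace $a$ by a fixed smooth, compactly supported function that equals $a$ on $J$. Lemma \ref{identity}, applied with this weight and a constant shift, gives $\partial_t\mathcal E(0,X)=B(U)-D(U)$.

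Outside the ball, $U=\tu(\cdot+X)$, and the contribution to $B-D$ is $O(1)$. Inside it, $|v|\le Ch$ and $|\nabla v|\le Ch/r$. By \eqref{quad}, all terms other than $a'Q$ then contribute $O(h^2r^{n-2})$. Since $U\ge u_+$, we have $Q(U,\tu)\ge-C$ everywhere. On the concentric ball of radius $r/2$ we have $U\ge k+1$. Lemma \ref{entropy} gives $h^2\le C\eta(k)$ and, on this smaller ball,
\[
Q(U,\tu)\ge\big(\eta'(k)-\eta'(\tu)\big)\big(f'(k)-f'(\tu)\big)\ge c\,\omega_k\,\eta(k)^{1+2/n}\ge c\,\omega_k\,h^{2+4/n}.
\]
Altogether,
\[
\partial_t\mathcal E(0,X)\ge c\,\omega_kh^{2+4/n}r^n-C\big(1+h^2r^{n-2}\big)=\big(c\,\delta^n\omega_k-C\delta^{n-2}\big)h^{4/n}-C .
\]
Fix $k$ so large that the right-hand side is positive. Since $\partial_t\mathcal E$ is continuous, after decreasing $t_0$ we have
\begin{equation}\label{near}
\mathcal E(t,X)>\mathcal E(0,X)\qquad\text{for }|X|\le d,\quad 0<t\le t_0 .
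\end{equation}

\smallskip
\noindent\textit{Step 3: conclusion.} Let $X_0$ minimize $\mathcal E(0,\cdot)$ on $[-d,d]$. By \eqref{far} and \eqref{near}, $\mathcal E(t,X)>\mathcal E(0,X_0)$ for all $X\in\R$ and $0<t\le t_0$. So the initial datum $u_0(\cdot+X_0)$ has the required property. \qed

\begin{thebibliography}{99}

\bibitem{Daf}
{\sc Dafermos, C.}
{\em Hyperbolic conservation laws in continuum physics}. Springer, 2005.

\bibitem{FS}
{\sc Freist\"uhler, H., and Serre, D.}
$L^1$ stability of shock waves in scalar viscous conservation laws.
{\em Comm. Pure Appl. Math. 51} (1998), 291--301.

\bibitem{G89}
{\sc Goodman, J.}
Stability of viscous scalar shock fronts in several dimensions.
{\em Trans. Amer. Math. Soc. 311} (1989), 683--695.

\bibitem{HZ00}
{\sc Hoff, D., and Zumbrun, K.}
Asymptotic behavior of multidimensional scalar viscous shock fronts.
{\em Indiana Univ. Math. J. 49} (2000), 427--474.

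\bibitem{Kang}
{\sc Kang, M.-J.}
$L^2$-type contraction for shocks of scalar viscous conservation laws with strictly convex flux.
{\em J. Math. Pures Appl. (9) 145} (2021), 1--43.

\bibitem{KKS}
{\sc Kang, M.-J., Kwon, B., and Shim, W.}
Uniform stability of degenerate Oleinik shock and rarefaction waves under large perturbations.
arXiv:2609.26351 (2026).

\bibitem{KO24}
{\sc Kang, M.-J., and Oh, H.}
$L^2$ decay for large perturbations of viscous shocks for multi-D Burgers equation.
arXiv:2403.08445 (2024).

\bibitem{KO}
{\sc Kang, M.-J., and Oh, H.}
Decay of large solutions around shocks to multi-D viscous conservation law with strictly convex flux.
arXiv:2501.04311 (2025).

\bibitem{KV16}
{\sc Kang, M.-J., and Vasseur, A.~F.}
Criteria on contractions for entropic discontinuities of systems of conservation laws.
{\em Arch. Ration. Mech. Anal. 222} (2016), 343--391.

\bibitem{KV17}
{\sc Kang, M.-J., and Vasseur, A.~F.}
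$L^2$-contraction for shock waves of scalar viscous conservation laws.
{\em Ann. Inst. H. Poincar\'e C Anal. Non Lin\'eaire 34} (2017), 139--156.

\bibitem{KV21}
{\sc Kang, M.-J., and Vasseur, A.~F.}
Contraction property for large perturbations of shocks of the barotropic Navier--Stokes system.
{\em J. Eur. Math. Soc. 23} (2021), 585--638.

\bibitem{Nir}
{\sc Nirenberg, L.}
On elliptic partial differential equations.
{\em Ann. Scuola Norm. Sup. Pisa (3) 13} (1959), 115--162.

\bibitem{SW}
{\sc Saumard, A., and Wellner, J.~A.}
On the isoperimetric constant, covariance inequalities and $L_p$-Poincar\'e inequalities in dimension one.
{\em Bernoulli 25} (2019), 1794--1815.

\bibitem{Vas16}
{\sc Vasseur, A.~F.}
Relative entropy and contraction for extremal shocks of conservation laws up to a shift.
In {\em Recent advances in partial differential equations and applications}, Contemp. Math. 666, Amer. Math. Soc., 2016, pp.~385--404.

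\bibitem{VWZ}
{\sc Vasseur, A.~F., Wang, Y., and Zhang, J.}
$L^2$-contraction and asymptotic stability of large shock for scalar viscous conservation laws.
arXiv:2509.02965 (2025).

\end{thebibliography}

\end{document}
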